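\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\operatorname{law}}

\title{Identification in Stochastic Choice on Continuous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize observational equivalence in the random utility model on continuous consumption spaces, with unrestricted heterogeneity. Two consumers who share an indifference curve can exchange the parts of their preferences below it without changing any choice probability. On finite sets, such swaps connect any two equivalent populations. On a continuum, distinct populations can be equivalent although no swap alters either. We prove that two populations are equivalent if and only if, once each is mixed with an arbitrarily small share of the other, finitely many swaps bring them arbitrarily close together. Consequently, a statistic is point identified exactly when no swap of a rationalization changes it. This remains true under monotonicity, convexity, or betweenness. We also determine which parametric populations are identified against nonparametric alternatives.
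\end{abstract}

\section{Introduction}

What do aggregate choice frequencies reveal about the distribution of preferences behind them? When there are finitely many alternatives and every menu is observed, Caradonna and Turansick (2026) give a complete answer. Two rankings with the same set of $k$ best alternatives can exchange their remaining segments without affecting aggregate choice, and finite sequences of these \emph{Ryser swaps} account for every failure of identification.

In most applications, however, alternatives involve money, quantities, or probabilities, and so form a continuum. Here the literature offers uniqueness theorems for particular families, such as expected utility, and counterexamples for others. Caradonna and Turansick close by asking how their approach extends to continuous consumption spaces.

This paper answers that question. The finite theorem does not carry over as stated, because a continuum allows failures of identification that no sequence of swaps produces. We show that swaps nevertheless characterize observational equivalence, once they are combined with mixing and passage to a limit.

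\begin{example}\label{ex:intro}
Consumers decide whether to buy an indivisible good. An alternative is a pair $(z,y)$, where $z\in\{0,1\}$ records the purchase and $y\in\R$ is money. A consumer is described by her willingness to pay $\theta_t$ at each income $t$, so that $(1,t-\theta_t)\sim(0,t)$.

In population $\mu$ there are no income effects: $\theta_t$ is a constant, uniform on $[0,1]$. In population $\nu$, $\theta_t$ is the distance from $\phi+t/2$ to the nearest even integer, where $\phi$ is uniform on $[0,2]$. Thus willingness to pay moves back and forth across $[0,1]$ as income rises.

In both populations $\theta_t$ is uniform at every income. Since everyone prefers more money, any finite menu reduces to a single purchase decision, and the two populations generate the same data. Yet the share who would buy at price $\frac12$ with income $0$, but not with income $2$, is zero under $\mu$ and one half under $\nu$.

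Distinct members of $\mu$ never share an indifference curve, so no swap changes $\mu$. In $\nu$, by contrast, every consumer whose $\theta_t$ is rising at income $t$ shares an indifference curve with one whose $\theta_t$ is falling. Swapping these pairs reverses their directions. Doing so along a long, fine grid of incomes keeps everyone's willingness to pay nearly constant over that range. Thus $\mu$ is a limit of swaps of $\nu$. \hfill$\blacksquare$
\end{example}

Limits alone are not enough in general. We construct two distinct, observationally equivalent populations such that, within each, no two different preferences have an indifference curve in common. Neither population can be moved at all.

Our main result, Theorem \ref{thm:main}, shows that any amount of mixing removes this obstacle. Two populations are observationally equivalent if and only if, after each is given an arbitrarily small share of the other, finitely many swaps bring them arbitrarily close together. Every swap is exact, so the process never leaves the identified set. We assume no differentiability, and heterogeneity may be infinite-dimensional.

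We then ask what can be learned from the data. Consider any model defined by conditions on individual contour sets, such as monotonicity, convexity, or betweenness. Theorem \ref{thm:stat} shows that a joint choice probability, or a continuous welfare statistic, is point identified if and only if no swap of a rationalization changes it. It is identified from all data if and only if it satisfies an identity involving four preferences at a time.

Finally, Theorem \ref{thm:param} determines when the phenomenon in Example \ref{ex:intro} occurs. A parametric population is identified against nonparametric alternatives if and only if its distribution of types dominates no mixture of arc-length measures. Populations with countably many types pass this test. Logit and probit populations fail it.

Section \ref{sec:model} sets up the model, and Section \ref{sec:geometry} states the main theorem. Sections \ref{sec:support} and \ref{sec:param} treat support restrictions and parametric populations. Section \ref{sec:beyond} gives the result on trajectories that underlies the main theorem. Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:conc} concludes. All proofs are in the appendix.

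\section{The Random Utility Model}\label{sec:model}

A {\bf preference} is a complete and transitive relation on a set $X$. We treat two environments together.
\begin{itemize}
\item In the {\bf countable} environment, $X$ is finite or countable, and every preference is admissible.
\item In the {\bf continuous} environment, $X$ is a separable metric space. A preference is admissible if it has a continuous utility, and every neighborhood of every alternative contains a strictly better and a strictly worse one.
\end{itemize}
The second environment includes continuous, strictly monotone preferences over open sets of bundles, lotteries, or acts.

A random preference is a map from a standard Borel probability space to the admissible preferences for which each event $\{x\succsim y\}$ is measurable. A {\bf population} $\mu$ is the law of a random preference, on the $\sigma$-algebra these events generate. For finite $S\subseteq X$, we write $\mu_S$ for the induced distribution of rankings of $S$. These distributions determine $\mu$.

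The analyst observes, for all finite menus $A$ and non-empty $B\subseteq A$,
\[
\rho_\mu(B,A)=\mu\{\succsim\,:\,B\text{ is the set of $\succsim$-best elements of }A\}.
\]
When ties have probability zero, these are ordinary choice probabilities.\footnote{For this treatment of ties, see Barber\`a and Pattanaik (1986) and Lin (2026).} We say $\mu$ {\bf rationalizes} $\rho$ if $\rho_\mu=\rho$, and that $\mu$ and $\nu$ are {\bf observationally equivalent} if $\rho_\mu=\rho_\nu$.

A {\bf model} is a set $\M$ of admissible preferences. A population on $\M$ is the law of a random preference with values in $\M$. A {\bf statistic} on $\M$ is a uniform limit of real functions on $\M$, each of which depends only on the ranking of some finite set. For example, the probability of any joint pattern of choices from finitely many menus is the mean of a statistic.

\begin{example}\label{ex:money}
Let $X=Z\times\R$, where $Z$ is a compact metric space of goods, possibly finite, and the second coordinate is money. Fix $z_0\in Z$. Let $(t,z)\mapsto h_t(z)$ be continuous, with $h_t(z_0)=t$, and with $t\mapsto h_t(z)$ an increasing bijection of $\R$ for each $z$. Setting $u(z,h_t(z))=t$ defines an admissible preference, whose indifference curves are the graphs of the functions $h_t$. We write $\HH$ for the model consisting of all such preferences.

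Here $u$ is money-metric utility. Any continuous function on $[-\infty,\infty]^k$, evaluated at $k$ of the numbers $u(x)$ or $h_t(z)$, is a statistic on $\HH$. Indeed, comparisons with a finite grid locate these numbers as accurately as we wish. \hfill$\blacksquare$
\end{example}

\section{The Geometry of Identification}\label{sec:geometry}

\subsection{Compatible Pairs and Ryser Swaps}

A set $C\subseteq X$ is a {\bf cut} of $\succsim$ if $x\succ y$ whenever $x\in C$ and $y\notin C$. Two preferences are {\bf compatible} at $C$ if it is a cut of both. Their {\bf conjugates} $\succsim_1'$ and $\succsim_2'$ also have $C$ as a cut. The first agrees with $\succsim_1$ on $C$ and with $\succsim_2$ off $C$, and the second does the reverse. Two members of $\HH$ share a cut other than $\varnothing$ or $X$ exactly when they share an indifference curve.

In an atomless population, many pairs must be exchanged at once. Let $\succsim_1,\succsim_2$ be random preferences that are compatible at a random set $C$, where each event $\{x\in C\}$ is measurable. Let $\kappa>0$ satisfy $\kappa(\law\succsim_1+\law\succsim_2)\le\mu$. The associated {\bf Ryser swap} replaces $\mu$ by
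\begin{equation}\label{eq:swap}
\mu+\kappa\big(\law\succsim_1'+\law\succsim_2'-\law\succsim_1-\law\succsim_2\big).
\end{equation}

\begin{proposition}\label{prop:swap}
Conjugates of admissible preferences are admissible. A Ryser swap turns a population into an observationally equivalent population.
\end{proposition}

Our main result is a converse. Given $\mu$ and $\nu$, write
\[
\mu^\alpha=(1-\alpha)\mu+\alpha\nu\qquad\text{and}\qquad\nu^\alpha=(1-\alpha)\nu+\alpha\mu.
\]

\begin{theorem}\label{thm:main}
Fix any $0<\alpha<\frac12$. Two populations $\mu$ and $\nu$ are observationally equivalent if and only if, for every finite $S\subseteq X$ and every $\varepsilon>0$, finitely many Ryser swaps turn $\mu^\alpha$ and $\nu^\alpha$ into populations $\mu'$ and $\nu'$ with
\[
\|\mu'_S-\nu'_S\|_1<\varepsilon.
\]
\end{theorem}

The theorem cannot be obtained by applying the finite result to $S$. Preferences that share a cut of $S$ need not share a cut of $X$, and exchanging their rankings of $S$ need not be consistent with the data on other menus. Nor can the finite proof be imitated, since it aligns rankings one alternative at a time.

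Our proof is by duality. We view a preference as a path through its contour sets, and swaps as a way of rerouting consumers where paths meet. If the two populations could not be brought together, a system of prices on contour sets would certify this. These prices may be very irregular, but they have bounded variation along almost every preference. We show that the data determine the mean of every line integral formed from such prices, and that this is incompatible with a certificate. Mixing ensures that the prices for each population are well behaved along the other.

Each qualification in the theorem is needed: the approximation, the use of swaps on both sides, and the mixing.

\begin{proposition}\label{prop:sharp}
Consider the model $\HH$.
\begin{itemize}
\item[(i)] For $Z=\{0,1\}$, there are observationally equivalent $\mu,\nu$ such that, for every $0<\alpha<\frac12$, no finite sequences of swaps make $\mu^\alpha$ and $\nu^\alpha$ equal. Moreover, the conclusion of Theorem \ref{thm:main} fails if either one is held fixed.
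\item[(ii)] For $Z=[0,1]$, there are distinct, observationally equivalent populations, neither of which is changed by any swap. Thus Theorem \ref{thm:main} fails for $\alpha=0$.
\end{itemize}
\end{proposition}

\section{Support Restrictions and Identified Statistics}\label{sec:support}

A model is {\bf closed under conjugation} if it contains the conjugates of each of its compatible pairs. Under a conjugate, each alternative inherits its strict and weak upper contour sets from one of the original preferences. Hence any model defined by conditions on these sets, one alternative at a time, is closed under conjugation. This covers convexity, betweenness, and monotonicity with respect to any dominance relation. The model $\HH$ is also closed under conjugation.

For finite $S$, let $\mathcal R_S(\M)$ be the span of the vectors
\[
\big(\delta_{\succsim_1'}+\delta_{\succsim_2'}-\delta_{\succsim_1}-\delta_{\succsim_2}\big)_S,
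\]
where $\succsim_1,\succsim_2\in\M$ are compatible at a cut of $X$.

\begin{theorem}\label{thm:stat}
Let $\M$ be closed under conjugation, and let $F$ be a statistic on $\M$.
\begin{itemize}
\item[(i)] All rationalizations of $\rho$ on $\M$ give $F$ the same mean if and only if no Ryser swap of any of them changes its mean.
\item[(ii)] This holds for every $\rho$ if and only if
\begin{equation}\label{eq:four}
F(\succsim_1)+F(\succsim_2)=F(\succsim_1')+F(\succsim_2')
\end{equation}
for all compatible pairs in $\M$ and their conjugates.
\item[(iii)] Populations $\mu,\nu$ on $\M$ are observationally equivalent if and only if $\mu_S-\nu_S\in\mathcal R_S(\M)$ for every finite $S$.
\end{itemize}
\end{theorem}

Part (iii) describes every identified set using only swaps within the model. When $X$ is finite and $\M$ is the set of linear orders, it is Theorem 1 of Caradonna and Turansick (2026). Part (ii) shows that if two populations of any complexity reveal a statistic to be unidentified, then so do two populations with two members each.

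\begin{corollary}\label{cor:unique}
Let $\M$ be closed under conjugation. Data rationalizable on $\M$ have a unique rationalization on $\M$ if and only if no such rationalization is changed by a swap. This holds for all data if and only if every compatible pair in $\M$ equals its pair of conjugates, up to order.
\end{corollary}

Corollary \ref{cor:unique} gives a common reason for uniqueness in the quasilinear and expected utility models: distinct members share no indifference curve. The first statement must refer to every rationalization. With finitely many alternatives it suffices to inspect one (Turansick 2022), but Example \ref{ex:intro} shows that this fails on a continuum.

\section{Parametric Restrictions}\label{sec:param}

For parametric populations, uniqueness can be decided from the distribution of types alone. Let $\Theta\subseteq\R^d$ be closed and convex, and let each type $\theta$ have a preference in $\HH$ with indifference curves $h_t=H(t,\theta,\cdot)$. We assume that, for some $c>0$:
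\begin{itemize}
\item[(a)] $H$ is continuously differentiable in $(t,\theta)$, its derivatives are bounded and jointly continuous in $(t,\theta,z)$, and $\partial_tH\ge c$.
\item[(b)] There are $z_1,\dots,z_r\in Z$ with $\max_i|H(t,\theta,z_i)-H(t,\theta',z_i)|\ge c|\theta-\theta'|$ for all $t,\theta,\theta'$.
\end{itemize}
A distribution $\lambda$ on $\Theta$ induces a population $\mu_\lambda$. By (b), one indifference curve reveals the type, so the data identify $\lambda$ within the family. We ask whether they also rule out every other population on $\HH$.

Say that $\lambda$ {\bf contains curves} if there are a random non-constant rectifiable curve $\gamma$ in $\Theta$ and a number $\kappa>0$ such that, for all Borel sets $B$,
\begin{equation}\label{eq:curves}
\kappa\,\E\int\one_B(\gamma)\,|d\gamma|\le\lambda(B).
\end{equation}

\begin{theorem}\label{thm:param}
Under (a) and (b), $\mu_\lambda$ is the only population on $\HH$ with its choice probabilities if and only if $\lambda$ does not contain curves.
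\end{theorem}

\begin{example}
Let $Z=\{0,\dots,d\}$, $z_0=0$, and $H(t,\theta,z)=t-\theta^z$, where $\theta^0=0$. This is the additive random utility model, with demand observed at all prices and incomes.

If $\lambda$ has a density bounded away from zero on some ball, random short segments satisfy \eqref{eq:curves}. Hence data from a logit or non-degenerate probit population never establish that individuals are free of income effects. If instead $\lambda$ is concentrated on a countable set, or on any Borel set of zero length, then \eqref{eq:curves} cannot hold. The data then identify the whole population, including the absence of income effects. \hfill$\blacksquare$
\end{example}

\section{Beyond Random Utility}\label{sec:beyond}

Theorem \ref{thm:main} follows from a result on dynamic choice in continuous time. Fix constants $L_1,L_2,\dots$, and let $\Omega$ be the set of {\bf paths} $\omega:[0,1]\to[0,1]^{\mathbb N}$ whose $i$-th coordinate is $L_i$-Lipschitz. This space is compact and metrizable under uniform convergence of each coordinate. A path might record a household's asset holdings over time.

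Suppose the analyst observes the cross-sectional distribution at each date, and the mean rate of change conditional on the current position. Accordingly, two laws on $\Omega$ have the {\bf same flow} if they give the same law to each $\omega_t$, and the same value to
\begin{equation}\label{eq:flow}
\E\int_0^1g(t,\omega_t)\,\dot\omega^i_t\,dt
\end{equation}
for every $i$ and every bounded Borel $g$. Two paths are compatible at $t$ if they coincide at that time, and their conjugates exchange the continuations after $t$. Swaps are defined by \eqref{eq:swap}, with a random time in place of the random cut.

\begin{theorem}\label{thm:paths}
Fix $0<\alpha<\frac12$. Two laws $\mu,\nu$ on $\Omega$ have the same flow if and only if, for all continuous $F_1,\dots,F_n:\Omega\to\R$ and all $\varepsilon>0$, finitely many swaps turn $\mu^\alpha$ and $\nu^\alpha$ into laws under which the means of each $F_i$ differ by less than $\varepsilon$.
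\end{theorem}

\section{Related Literature}\label{sec:lit}

The basic swap appears in an example of Fishburn (1998). Falmagne (1978) relates choice probabilities to the distribution of contour sets, and Fiorini (2004) represents rankings as paths carrying a flow. Our path representation extends theirs. Turansick (2022) characterizes unique rationalizations on finite sets. Caradonna and Turansick (2026), whose terminology we adopt, characterize identified sets for flows on finite acyclic graphs. An algebraic counterpart of their swap theorem appears in the analysis of the Csisz\'ar model by Sturmfels and Welker (2012).

On continuous spaces, Gul and Pesendorfer (2006) prove uniqueness for expected utility, and Yang and Kopylov (2023) for quasilinear utility. The closest work is Lin (2020, 2026). Lin exhibits a swap along a common indifference line of two betweenness preferences, shows that expected utility data can also have a non-expected utility rationalization, and asks which features of a model yield uniqueness. Corollary \ref{cor:unique} answers this for models closed under conjugation. Hausman and Newey (2016) study a related failure of identification in demand analysis.

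Mathematically, a flow is a solution of the continuity equation. The superposition principle represents such solutions by laws on paths (Smirnov 1994; Ambrosio, Gigli, and Savar\'e 2008). For non-uniqueness of transport along rough fields, see Depauw (2003), and for the role of crossing trajectories in uniqueness, see Bianchini and Bonicatto (2020). Theorem \ref{thm:paths} instead describes how any two representations are related, and we know of no earlier result of this kind for general flows.

Three ingredients have precedents in that literature. Making a law Markov at finitely many times, as in Lemma \ref{lem:reroute}, is used by Boubel and Juillet (2022) and Pitcho (2026). Ambrosio and Di Marino (2014) study functions of bounded variation along almost every curve. Condition \eqref{eq:curves} asks for a plan with bounded barycenter, in the language of Ambrosio, Di Marino, and Savar\'e (2015).

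\section{Conclusion}\label{sec:conc}

On a continuous consumption space, a population can be unidentified even though no swap alters it. The swaps that explain the ambiguity appear once it is mixed with a rival rationalization, and they determine exactly which statistics the data identify.

Our argument gives no bound on the number of swaps. It also uses all finite menus, and so does not cover data from linear budget sets alone. Whether swaps characterize identification from such data is a natural next question.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ambrosio, L., and S. Di Marino (2014): ``Equivalent definitions of BV space and of total variation on metric measure spaces,'' \emph{Journal of Functional Analysis}, 266.

Ambrosio, L., S. Di Marino, and G. Savar\'e (2015): ``On the duality between $p$-modulus and probability measures,'' \emph{Journal of the European Mathematical Society}, 17.

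Ambrosio, L., N. Gigli, and G. Savar\'e (2008): \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser.

Barber\`a, S., and P. Pattanaik (1986): ``Falmagne and the rationalizability of stochastic choices in terms of random orderings,'' \emph{Econometrica}, 54.

Bianchini, S., and P. Bonicatto (2020): ``A uniqueness result for the decomposition of vector fields in $\R^d$,'' \emph{Inventiones Mathematicae}, 220.

Boubel, C., and N. Juillet (2022): ``The Markov-quantile process attached to a family of marginals,'' \emph{Journal de l'\'Ecole polytechnique, Math\'ematiques}, 9.

Caradonna, P., and C. Turansick (2026): ``Identification in stochastic choice,'' arXiv preprint.

Depauw, N. (2003): ``Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan,'' \emph{Comptes Rendus Math\'ematique}, 337.

Falmagne, J.-C. (1978): ``A representation theorem for finite random scale systems,'' \emph{Journal of Mathematical Psychology}, 18.

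Fiorini, S. (2004): ``A short proof of a theorem of Falmagne,'' \emph{Journal of Mathematical Psychology}, 48.

Fishburn, P. (1998): ``Stochastic utility,'' in \emph{Handbook of Utility Theory}, Kluwer.

Gul, F., and W. Pesendorfer (2006): ``Random expected utility,'' \emph{Econometrica}, 74.

Hausman, J., and W. Newey (2016): ``Individual heterogeneity and average welfare,'' \emph{Econometrica}, 84.

Kechris, A. (1995): \emph{Classical Descriptive Set Theory}, Springer.

Lin, Y.-H. (2020): ``Random non-expected utility: Non-uniqueness,'' arXiv:2009.04173.

Lin, Y.-H. (2026): ``On the (non-)uniqueness of random non-expected utility,'' arXiv:2607.15790.

Pitcho, J. (2026): ``On the unique Markovian selection of integral curves of a vector field singular over a countable set of times,'' arXiv:2612.05812.

Sion, M. (1958): ``On general minimax theorems,'' \emph{Pacific Journal of Mathematics}, 8.

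Smirnov, S. (1994): ``Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows,'' \emph{St.\ Petersburg Mathematical Journal}, 5.

Sturmfels, B., and V. Welker (2012): ``Commutative algebra of statistical ranking,'' \emph{Journal of Algebra}, 361.

Turansick, C. (2022): ``Identification in the random utility model,'' \emph{Journal of Economic Theory}, 203.

Yang, E., and I. Kopylov (2023): ``Random quasi-linear utility,'' \emph{Journal of Economic Theory}, 209.

\endgroup

\appendix

\section{Path Results}

\subsection{Definitions \& Preliminaries}

Throughout this section, $P$ and $Q$ are laws on $\Omega$ with the same flow, and $P\le KQ$ and $Q\le KP$ for some constant $K$. They therefore have the same null sets and the same integrable functions. To allow randomization, we work on $\Omega\times[0,1]$, with an independent uniform second coordinate under both laws. Unmarked expectations are taken under $P$.

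The {\bf state} at time $t$ is $\sigma_t=(t,\omega_t)$. A {\bf time} is any Borel map $T:\Omega\times[0,1]\to[0,1]$; it need not be a stopping time. We use three classical results.
\begin{itemize}
\item \emph{Minimax} (Sion 1958). Let $L$ be a real function on a product of two convex subsets of topological vector spaces, continuous and affine in each argument. If the first set is compact, then $\sup_q\inf_vL(q,v)=\inf_v\sup_qL(q,v)$.
\item \emph{Lusin--Novikov} (Kechris 1995, Theorem 18.10). A Borel subset of a product of standard Borel spaces with countable sections is a countable union of Borel graphs.
\item \emph{Banach's indicatrix formula.} A continuous real function $f$ on a compact interval has total variation $\int\#f^{-1}(r)\,dr$.
\end{itemize}

\subsubsection*{Schedules \& Reroutings}

A {\bf schedule} is a sequence of times $0=T_0\le\dots\le T_n=1$. It cuts a path into pieces $\xi_k=\omega|_{[T_{k-1},T_k]}$, each recorded with its time interval. A {\bf rerouting} of $P$ is the law of a concatenation of random pieces $\xi_1',\dots,\xi_n'$, where each $\xi_k'$ has the law of $\xi_k$ and ends at the state where the next begins.

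\subsubsection*{Transports}

Fix a set of $J$ {\bf colors}, and let $\Delta\subset\R^J$ be the probability simplex. Let $p=p(\sigma_0)\in\Delta$ be a Borel assignment of colors to initial states. A {\bf transport} of $p$ consists of a schedule and $\Delta$-valued random variables $q_1,\dots,q_n$ with
\begin{equation}\label{eq:transport}
\E[q_1\mid\sigma_0]=p,\qquad\E[q_k\mid\sigma_{T_k}]=\E[q_{k+1}\mid\sigma_{T_k}]\quad(1\le k<n).
\end{equation}
Its {\bf output} is $\E[q_n\mid\sigma_1]$. Let $\mathcal O_P\subset L^1(\law\sigma_1;\R^J)$ be the set of outputs, and define $\mathcal O_Q$ likewise. These sets are non-empty, as $q_k\equiv p$ is feasible. They are convex: pad two schedules to equal length by repeating the last time and the last $q_k$, and use the auxiliary coordinate to choose between them.

Every transport can be carried out by a rerouting. Let $m_{k,a}$ be the measure $\E[q_{k,a}\one\{\xi_k\in\cdot\}]$. Draw an initial state and a color $a$ according to $p$. Then draw each successive piece from $m_{k,a}$, conditioned to start at the current state. By \eqref{eq:transport} and induction, the color and the $k$-th piece have joint law $(m_{k,a})_a$. Summing over $a$ shows that the result is a rerouting. The conditional law of the color given the final state is the output.

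\subsubsection*{Potentials}

A {\bf potential} is a bounded, jointly Borel process $(Y_t)_{t\in[0,1]}$ in a Euclidean space such that:
\begin{itemize}
\item[(P1)] Every sample path has finite total variation $\Var(Y)$, and $\E\Var(Y)<\infty$.
\item[(P2)] For each countable family of times, there is a single Borel function $v$ with $Y_T=v(\sigma_T)$ a.s.\ for every $T$ in the family.
\end{itemize}
This notion is the same under $P$ and $Q$. By Lusin--Novikov, countably many times exhaust the discontinuities of a potential.

If $y$ has finite variation, joining $y_{t-}$ to $y_t$ to $y_{t+}$ by segments at each discontinuity gives a rectifiable curve. We write $\int_yG$ for the line integral of a smooth vector field $G$ along this curve. It is the limit, under refinement of partitions, of the integrals along inscribed polygons. For $y,y'$ with values in a fixed ball,
\begin{equation}\label{eq:stable}
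\Big|\int_yG-\int_{y'}G\Big|\le M\,\|y-y'\|_\infty\,\big(1+\Var(y)+\Var(y')\big),
\end{equation}
where $M$ depends only on $G$ and the ball. Indeed, for polygons on a common partition the difference is $\int(G(y)-G(y'))\cdot dy+\int G(y')\cdot d(y-y')$, and one integrates the second term by parts.

For $y\in\R^J$, let $\max(y)$ and $\min(y)$ be its largest and smallest coordinates. Put
\[
\mathbb B=\Big\{y\in\R^J:\sum_ay_a=0,\ \max(y)-\min(y)\le1\Big\}.
\]
On zero-sum vectors, $\max$ is sublinear and $\max(y)\ge\|y\|_\infty/J$. For a $\mathbb B$-valued process, let $\Var^+(Y)$ be the supremum of $\sum_k\max(Y_{t_k}-Y_{t_{k-1}})$ over partitions. It bounds $\Var(Y)$ up to a constant factor.

\subsection{Path Results and Proofs}

\begin{lemma}[Rerouting]\label{lem:reroute}
If $P'$ is a rerouting of $P$ and $\delta>0$, finitely many swaps turn $P$ into a law that dominates $(1-\delta)P'$.
\end{lemma}

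\begin{proof}
Write $P\rightsquigarrow P'$ when the conclusion holds for all $\delta$. This relation is transitive, because a sequence of swaps can be scaled and applied to part of a measure.

First consider two joint laws $\pi,\pi'$ of a pair of matching pieces, with the same marginals. By successive conditioning, construct $A_1,B_1,\dots,A_N,B_N$ with $(A_i,B_i)\sim\pi$ and $(A_{i+1},B_i)\sim\pi'$. All these pieces meet at one state. The path law of $\pi$ is $\frac1N\sum_i\law(A_iB_i)$, and exchanging the second pieces of two of these $N$ paths is a swap with $\kappa=1/N$. After $N-1$ exchanges we obtain the paths $A_2B_1,\dots,A_NB_{N-1},A_1B_N$. Their average law dominates $1-1/N$ times the path law of $\pi'$.

Now take any joint law of $n$ matching pieces. Making the first $k$ pieces conditionally independent of the rest, given the state where they meet, is a change of the kind just considered. So is its reverse. Doing this for $k=1,\dots,n-1$ gives a Markov chain whose path law $P^*$ depends only on the laws of the individual pieces. Hence $P\rightsquigarrow P^*\rightsquigarrow P'$.
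\end{proof}

For a Borel, $\mathbb B$-valued function $\varphi$ of the final state, let
\[
\beta_P(\varphi)=\sup_{q\in\mathcal O_P}\E\langle\varphi(\sigma_1),q(\sigma_1)\rangle.
\]

\begin{lemma}[Duality]\label{lem:dual}
For each $\eta>0$ there is a $\mathbb B$-valued potential $Y$ with $Y_1=\varphi(\sigma_1)$ a.s.\ and
\[
\E\big[\langle Y_0,p\rangle+\Var^+(Y)\big]\le\beta_P(\varphi)+\eta.
\]
\end{lemma}

\begin{proof}
All families of times below contain $0$ and $1$. For a finite family $\F$ and a $\mathbb B$-valued Borel function $v$ of the state, let $A_\F(v)$ be the sum of $\max(v(\sigma_{t'})-v(\sigma_t))$ over consecutive distinct values $t<t'$ taken by the times in $\F$. This random variable is convex in $v$ and increasing in $\F$. Call $v$ \emph{good for} $\F$ if $v=\varphi$ at time $1$ and
\[
\E\big[\langle v(\sigma_0),p\rangle+A_\F(v)\big]\le\beta_P(\varphi)+\eta.
\]

\emph{Step 1: every finite family has a good function.} Fix a large $N$. Let $T_{2j}=j/N$, and let $T_{2j+1}$ be the least value of $\F$ in the window $(j/N,(j+1)/N)$, or the midpoint if there is none. For bounded Borel $v$ with values in $\R^J$ and $v=\varphi$ at time $1$, set
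\[
L(q,v)=\E\Big[\langle v(\sigma_0),p\rangle+\sum_{k=1}^{2N}\big\langle v(\sigma_{T_k})-v(\sigma_{T_{k-1}}),q_k\big\rangle\Big].
\]
The states $\sigma_{T_k}$ for different $k$ lie in disjoint sets, so $v$ can be varied separately on each. Thus $\inf_vL(q,v)$ equals $\E\langle\varphi(\sigma_1),q_{2N}\rangle$ if \eqref{eq:transport} holds, and $-\infty$ otherwise. The $\Delta$-valued tuples $q$ form a weakly compact convex subset of $L^2$. By the minimax theorem, some $v$ satisfies
\begin{equation}\label{eq:dualfinite}
\E\Big[\langle v(\sigma_0),p\rangle+\sum_k\max\big(v(\sigma_{T_k})-v(\sigma_{T_{k-1}})\big)\Big]\le\beta_P(\varphi)+\eta/2.
\end{equation}

We may take $v$ to be $\mathbb B$-valued. The map $\Pi(y)_a=\min\{y_a,1+\min(y)\}$ is monotone and commutes with adding a constant to all coordinates, so $\max(\Pi y-\Pi y')\le\max(y-y')$. Also $\Pi y\le y$ and $\Pi\varphi=\varphi$. Hence replacing $v$ by $\Pi v$ preserves \eqref{eq:dualfinite}. Next subtract from $v$ the average of its coordinates. The changes to \eqref{eq:dualfinite} telescope to zero, since $\varphi$ has average zero.

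If no window contains two distinct values of $\F$, then $A_\F(v)$ is at most the sum in \eqref{eq:dualfinite}. The probability of the opposite event tends to zero as $N\to\infty$. On that event $A_\F(v)\le2|\F|$, and the sum is non-negative. So $v$ is good for large $N$.

\emph{Step 2: consistent values at all times.} Take one copy of $L^2(\Omega\times[0,1];\mathbb B)$, with its weak topology, for each time $T$. The product is compact. For finite $\F$, consider the points $(V_T)_T$ such that some $v$ good for $\F$ has $V_T=v(\sigma_T)$ a.s.\ for all $T\in\F$. This set is non-empty by Step 1. It is closed, because the good functions form a bounded, closed, convex, and hence weakly compact subset of $L^2(\sum_{T\in\F}\law\sigma_T)$. These sets shrink as $\F$ grows, so they have a common point $(V_T)_T$.

For any countable family $T^1,T^2,\dots$, a single $v$ satisfies $V_{T^i}=v(\sigma_{T^i})$ a.s.\ for all $i$. Indeed, the $\mathbb B$-valued functions that work for $i\le n$ form a decreasing sequence of non-empty weakly compact sets in $L^2(\sum_i2^{-i}\law\sigma_{T^i})$. In particular, $V_T=V_{T'}$ a.s.\ on $\{T=T'\}$.

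\emph{Step 3: the process.} For a countable family $\G$, let $A_\G$ be the supremum of the sums $A_\F$ over finite $\F\subseteq\G$, computed from the values $V_T$. By monotone convergence,
\[
\E[\langle V_0,p\rangle+A_\G]\le\beta_P(\varphi)+\eta.
\]
Some $\G$ maximizes $\E A_\G$: take the union of a maximizing sequence. Enlarging $\G$ by countably many times preserves maximality, so we include the rational constants. Almost surely, $V$ has finite variation along the rationals. It therefore has one-sided limits along the rationals everywhere, and these differ at countably many points. By Lusin--Novikov, we can include those points in $\G$ too.

Define $Y_t=V_T$ when $t$ is the value of some $T\in\G$. Otherwise let $Y_t$ be the common one-sided limit. Set $Y=0$ on the exceptional null set. Then $Y$ is jointly Borel and $\Var^+(Y)=A_\G$, which gives (P1) and the required inequality.

For (P2), it suffices by Step 2 to show $Y_T=V_T$ a.s.\ for every time $T$. This holds where $T$ is a value of $\G$. Elsewhere, refine any partition by inserting $T$ between two rationals that approach it from either side. We obtain
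\[
A_{\G\cup\{T\}}\ge A_\G+\max(V_T-Y_T)+\max(Y_T-V_T).
\]
Maximality of $\G$ forces $V_T=Y_T$ a.s.
\end{proof}

The next lemma is where the equality of flows is used.

\begin{lemma}[Line Integrals]\label{lem:line}
For every potential $Y$ and smooth vector field $G$,
\[
\E_P\int_YG=\E_Q\int_YG.
\]
\end{lemma}

\begin{proof}
Suppose first that $Y$ takes values in a finite set $I$. By (P1), its number of discontinuities is integrable. For $i\in I$, put
\[
e^i_t=\one\{Y_{t-}=i\}-\one\{Y_{t+}=i\},
\]
where terms involving $Y_{0-}$ or $Y_{1+}$ are zero. For a smooth function $\psi$ of finitely many coordinates of the state, the fundamental theorem of calculus gives
\begin{equation}\label{eq:ftc}
\sum_te^i_t\,\psi(\sigma_t)=\int_0^1\one\{Y_t=i\}\Big(\partial_t\psi(\sigma_t)+\sum_j\partial_j\psi(\sigma_t)\,\dot\omega^j_t\Big)dt.
\end{equation}
For each fixed $t$, the indicator on the right is a.s.\ a function of $\sigma_t$. It therefore equals its conditional expectation $g(\sigma_t)$ under $P\otimes dt$ almost everywhere, and this equality also holds $Q\otimes dt$-almost everywhere. As the flows agree, \eqref{eq:ftc} has the same mean under $P$ and $Q$. The functions $\psi$ determine measures, so the finite signed measure
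\[
\Lambda_i=\E\sum_te^i_t\,\delta_{\sigma_t}
\]
is the same under both laws.

By (P2), choose an $I$-valued $v$ such that, almost surely, $Y_t=v(\sigma_t)$ at $0$, at $1$, and at every discontinuity. Let $\Gamma(i,j)=-\Gamma(j,i)$ be the integral of $G$ along the segment from $i$ to $j$. Then
\[
\int_YG=\sum_t\big[\Gamma(Y_{t-},Y_t)-\Gamma(Y_{t+},Y_t)\big]=\sum_{i\in I}\sum_te^i_t\,\Gamma\big(i,v(\sigma_t)\big).
\]
Its mean is $\sum_i\int\Gamma(i,v)\,d\Lambda_i$ under either law.

For general $Y$, fix $\delta>0$ and round each coordinate $Y^j$ down to a grid $r_j+\delta\mathbb Z$. Call the result $\bar Y$. Let $N_j(r)$ count the visits to $r$ by the $j$-th coordinate of the filled-in curve of $Y$. Along any partition, each change in $\one\{Y^j\ge r\}$ requires a visit, and a visit accounts for at most two changes. Hence
\[
\Var(\bar Y^j)\le2\delta\sum_{r\in r_j+\delta\mathbb Z}N_j(r).
\]
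By Banach's formula, the right side averages to $2\Var(Y^j)$ over $r_j\in[0,\delta)$. We can thus fix non-random offsets with $\E\Var(\bar Y^j)\le2\E\Var(Y^j)$ for each $j$. Then $\bar Y$ is a finite-valued potential. By \eqref{eq:stable}, the mean of $|\int_YG-\int_{\bar Y}G|$ is $O(\delta)$ under $P$, and hence under $Q$. Let $\delta\to0$.
\end{proof}

\begin{lemma}[Common Outputs]\label{lem:common}
For every $p$, the $L^1$ distance between $\mathcal O_P$ and $\mathcal O_Q$ is zero.
\end{lemma}

\begin{proof}
Otherwise, the Hahn--Banach theorem gives a bounded $\varphi$ that strictly separates these convex sets:
\begin{equation}\label{eq:sep}
\beta_P(\varphi)+\beta_Q(-\varphi)<0.
\end{equation}
The coordinates of an output sum to one. We may therefore subtract from $\varphi$ the average of its coordinates and rescale, so that $\pm\varphi$ are $\mathbb B$-valued.

Fix $\eta>0$. Let $Y$ be given by Lemma \ref{lem:dual} for $(P,\varphi)$, and $Y'$ for $(Q,-\varphi)$. The pair $(Y,Y')$ is a potential, and $U=Y+Y'$ has $U_1=0$ a.s. Define
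\[
\Psi(y)=-\eta\log\sum_ae^{-y_a/\eta}.
\]
Then $\nabla\Psi\in\Delta$, $\Psi(y)\le\min(y)$, and $\Psi(0)=-\eta\log J$.

All line integrals below are taken along $(Y,Y')$. Since $\nabla\Psi\in\Delta$, we have $\int\langle\nabla\Psi(U),dY\rangle\le\Var^+(Y)$, and similarly for $Y'$. Therefore
\[
\beta_P(\varphi)+\beta_Q(-\varphi)+2\eta\ \ge\ \E_P\Big[\langle Y_0,p\rangle+\!\int\!\langle\nabla\Psi(U),dY\rangle\Big]+\E_Q\Big[\langle Y_0',p\rangle+\!\int\!\langle\nabla\Psi(U),dY'\rangle\Big].
\]
In the last term we may replace $Q$ by $P$, by Lemma \ref{lem:line} and because $\langle Y_0',p\rangle$ is a function of $\sigma_0$. The right side becomes
\[
\E_P\big[\langle U_0,p\rangle+\Psi(U_1)-\Psi(U_0)\big]\ge-\eta\log J.
\]
Letting $\eta\to0$ contradicts \eqref{eq:sep}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:paths}}

$(\Longleftarrow)$: For continuous $g$, both $g(t,\omega_t)$ and the integral in \eqref{eq:flow} are continuous functions on $\Omega$, and swaps preserve their means. So $\mu^\alpha$ and $\nu^\alpha$ have the same flow. Since $\mu^\alpha-\nu^\alpha=(1-2\alpha)(\mu-\nu)$, so do $\mu$ and $\nu$.

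\medskip\noindent
$(\Longrightarrow)$: The laws $P=\mu^\alpha$ and $Q=\nu^\alpha$ satisfy our standing assumptions with $K=1/\alpha$, as do their restrictions to any time interval. Fix $\delta>0$. By uniform continuity and the Lipschitz bounds, there are dates $0=s_0<\dots<s_r=1$ and a finite Borel partition of $[0,1]^{\mathbb N}$ such that each $F_i$ varies by at most $\delta$ among paths that occupy the same cells at these dates. Call this list of cells the itinerary.

We build a rerouting of $P$ and a rerouting of $Q$, one interval at a time. Each path carries a color, and we ensure that the state and color at $s_j$ have the same joint law on the two sides. At $s_0$, the color is the current cell.

Given the construction up to $s_j$, let $p$ be the common conditional law of the color given the state. By Lemma \ref{lem:common} on $[s_j,s_{j+1}]$, there are transports of $p$ under $P$ and $Q$ whose outputs are within $\delta/r$ in $L^1$. Continue the paths by carrying out these transports. By maximal coupling conditional on the state, we can alter the color on the $Q$ side, on an event of probability at most $\delta/r$, so that the joint laws at $s_{j+1}$ agree. Then append the current cell to the color on both sides.

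The resulting laws $P'$ and $Q'$ are reroutings of $P$ and $Q$, for the concatenated schedules. Their final colors have the same law. The final color is the itinerary on the $P$ side, and is the itinerary with probability at least $1-\delta$ on the $Q$ side. Hence
\[
|\E_{P'}F_i-\E_{Q'}F_i|\le\delta+2\delta\|F_i\|_\infty.
\]
By Lemma \ref{lem:reroute}, finitely many swaps turn $P$ and $Q$ into laws dominating $(1-\delta)P'$ and $(1-\delta)Q'$. This adds at most $4\delta\|F_i\|_\infty$ to the difference. Take $\delta$ small. \qed

\section{From Paths to Preferences}

\begin{lemma}\label{lem:contour}
Two populations are observationally equivalent if and only if, for each $x$, they give the same joint law to the comparisons of $x$ with the other alternatives.
\end{lemma}

\begin{proof}
For finite disjoint $B,B'\subseteq X\setminus\{x\}$, consider the event that $x$ is indifferent to every element of $B$ and strictly better than every element of $B'$. Its probability is $\rho(B\cup\{x\},B\cup B'\cup\{x\})$, and every datum has this form. For fixed $x$, these events together with $\varnothing$ are closed under intersection, and they generate all comparisons with $x$.
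\end{proof}

\begin{lemma}\label{lem:dense}
In the continuous environment, let $D\subseteq X$ be countable and dense.
\begin{itemize}
\item[(i)] Comparisons within $D$ determine an admissible preference, and generate the $\sigma$-algebra on admissible preferences.
\item[(ii)] Each $C_0\subseteq D$ measurably determines a set $C\subseteq X$ with the following property. If $C_0$ is a cut of the restriction to $D$ of an admissible preference, then $C$ is a cut of that preference and $C\cap D=C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Every alternative is a limit of strictly better points of $D$, and of strictly worse ones. Thus $x\succsim y$ if and only if, for every $n$, there are $d,d'\in D$ within $1/n$ of $x$ and $y$ respectively with $d\succsim d'$. This proves (i).

For (ii), the cases $C_0=\varnothing$ and $C_0=D$ are trivial. Otherwise let $u$ be a continuous utility, $a=\inf_{C_0}u$, and $a'=\sup_{D\setminus C_0}u\le a$. By the same observation, $\overline{C_0}=\{u\ge a\}$ and $X\setminus\overline{D\setminus C_0}=\{u>a'\}$. Both sets are cuts. Take the first if it meets $D$ in exactly $C_0$. If it does not, some $d\in D\setminus C_0$ has $u(d)=a=a'$. Then $u>a'$ on $C_0$, and we take the second. Both the choice of set and membership in it are Borel in $C_0$.
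\end{proof}

The preferences on $D$ form a compact subset of $\{0,1\}^{D\times D}$. The restrictions to $D$ of the values of a random preference form an analytic set, which contains a Borel set of full measure. Thus, in either environment, every population on $\M$ is concentrated on a measurable subset of $\M$.

\subsubsection*{Proof of Proposition \ref{prop:swap}}

Admissibility needs proof only in the continuous environment, with $C\ne\varnothing,X$. Let $u_1,u_2$ be continuous utilities, normalized so that $\inf_Cu_1=0=\sup_{X\setminus C}u_2$. Both vanish on the boundary $\partial C$. The function $u$ equal to $u_1$ on $C$ and $u_2$ off $C$ is therefore continuous.

If $y\notin C$ and $u_2(y)=0$, then $y$ is a limit of points with $u_2>0$, which lie in $C$. So $y\in\partial C$ and $u_1(y)=0$, which forces $u_1>0$ on $C$. Hence $u$ ranks $C$ strictly above its complement, and represents $\succsim_1'$. Each point of $\partial C$ is a limit of points with $u=u_1>0$ and of points with $u=u_2<0$. Near any other point, $u$ coincides with $u_1$ or $u_2$. So $\succsim_1'$ is admissible, and likewise $\succsim_2'$.

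If a menu meets $C$, then $\succsim_1',\succsim_2'$ choose from it as $\succsim_1,\succsim_2$ do. Otherwise they choose as $\succsim_2,\succsim_1$ do. Hence \eqref{eq:swap} preserves $\rho$. \qed

\subsubsection*{Proof of Theorem \ref{thm:main}}

$(\Longleftarrow)$: Take $S$ to be any menu. By Proposition \ref{prop:swap}, $\mu^\alpha$ and $\nu^\alpha$ have the same choice probabilities on it. Hence so do $\mu$ and $\nu$.

\medskip\noindent
$(\Longrightarrow)$: Consider first the countable environment. Fix a probability measure $w$ on $X$ with all $w(x)>0$. Given a preference, let $a_x=w\{y:y\succ x\}$ and $b_x=w\{y:y\succsim x\}$. Define a path with coordinates indexed by $X$, where $\omega^x$ is $0$ on $[0,a_x]$, affine on $[a_x,b_x]$, and $1$ on $[b_x,1]$. This coordinate is $1/w(x)$-Lipschitz. (If $X$ is finite, add zero coordinates.)

The map from preferences to paths is continuous. It is injective, since $x\succsim y$ if and only if $a_x\le a_y$. It is thus a homeomorphism onto a compact subset of $\Omega$, and the indicator of each ranking of $S$ extends to a continuous function on $\Omega$.

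While coordinate $x$ is moving, $\omega_t$ is determined by $t$ and the comparisons with $x$. These comparisons also determine $a_x$ and $b_x$. By Lemma \ref{lem:contour}, the quantities \eqref{eq:flow} agree under $\mu$ and $\nu$. Since $\omega_0=0$, the chain rule shows that the laws of each $\omega_t$ agree too. So the two path laws have the same flow.

Next we check that swaps of these paths are swaps of preferences. Suppose the paths $\omega,\tilde\omega$ of $\succsim_1,\succsim_2$ meet at time $t$. Then $C=\{x:\omega^x_t=1\}$ is a common cut. The set $\{x:0<\omega^x_t<1\}$ is either empty or the indifference class immediately below $C$ for both preferences. Hence $\omega^x=\tilde\omega^x$ on $[0,t]$ for $x\notin C$, and on $[t,1]$ for $x\in C$. The path that follows $\omega$ and then $\tilde\omega$ therefore has coordinates $\omega^x$ on $C$ and $\tilde\omega^x$ off $C$. This is the path of $\succsim_1'$. Theorem \ref{thm:paths} now gives the result.

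In the continuous environment, apply the countable case to a countable dense set $D\supseteq S$. By Lemma \ref{lem:dense} and the remark after it, each successive swap on $D$ is the restriction of a swap on $X$. \qed

\subsubsection*{Proof of Theorem \ref{thm:stat} and Corollary \ref{cor:unique}}

(i) Mixtures and swaps of rationalizations on $\M$ are rationalizations on $\M$, which gives necessity. Conversely, let $\mu,\nu$ be rationalizations, and suppose swaps of rationalizations preserve the mean of $F$. Approximate $F$ uniformly by a function of the ranking of a finite set $S$, and apply Theorem \ref{thm:main}. Letting both errors vanish gives $\E_{\mu^\alpha}F=\E_{\nu^\alpha}F$, and hence $\E_\mu F=\E_\nu F$.

(ii) If \eqref{eq:four} holds, no swap changes the mean of $F$, and (i) applies. If it fails, the uniform distributions on the pair and on its conjugates are equivalent and give different means.

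(iii) The vectors spanning $\mathcal R_S(\M)$ do not affect choice from $S$, which gives sufficiency. Conversely, a function of the ranking of $S$ that annihilates $\mathcal R_S(\M)$ satisfies \eqref{eq:four}. By (ii), it annihilates $\mu_S-\nu_S$. As the space is finite-dimensional, $\mu_S-\nu_S\in\mathcal R_S(\M)$.

The corollary follows by applying (i) and (ii) to the indicators of rankings of finite sets, whose means determine a population. \qed

\section{Results for Preferences with Money}

For a population on $\HH$ and $z\in Z$, define a measure on the space $C(Z)$ of curves by
\[
\Phi_z(B)=\E\int_\R\one_B(h_t)\,dh_t(z),
\]
where the integral is a Stieltjes integral in $t$.

\begin{lemma}\label{lem:money}
Two populations on $\HH$ are observationally equivalent if and only if their measures $\Phi_z$ agree for every $z$.
\end{lemma}

\begin{proof}
Let $h^{z,y}$ be the indifference curve through $(z,y)$. By Lemma \ref{lem:contour}, equivalence means that each $h^{z,y}$ has the same law in the two populations. The substitution $y=h_t(z)$ gives $\Phi_z=\int\law(h^{z,y})\,dy$, so these laws determine $\Phi_z$. Conversely, since $h^{z,y}(z)=y$, the measure $\Phi_z$ determines $\law(h^{z,y})$ for almost every $y$. This law is weakly continuous in $y$, so it is determined for every $y$.
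\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:sharp}}

(i) Write $\theta_t=t-h_t(1)$. Let $\mu$ be an equal mixture of the constant population of Example \ref{ex:intro}, with values in $[0,1]$, and the oscillating one, shifted to $[2,3]$. Let $\nu$ exchange the roles of the two intervals. These populations are equivalent.

Swaps keep each path $\theta$ within one of the two intervals. Let $V$ be the total variation of $\theta$ over incomes $[0,2]$ if it lies in the lower interval, and zero otherwise. Variation is additive over pieces, so swaps preserve $\E V$. This mean is $\alpha/2$ under $\mu^\alpha$ and $(1-\alpha)/2$ under $\nu^\alpha$. Thus swaps cannot make them equal.

Now compute the variation along a fixed finite partition instead. This gives a statistic bounded by $V$. For a fine partition, its mean under $\nu^\alpha$ exceeds $\alpha/2$, so swaps of $\mu^\alpha$ cannot approach $\nu^\alpha$. The upper interval gives the reverse statement.

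(ii) Take $z_0=0$. Enumerate the non-degenerate rational intervals $[a_k,b_k]\subseteq[0,1]$ by $k\ge1$. Let $W$ be a standard Brownian motion on $[0,1]$, put $\zeta_k=\tanh(W_{b_k}-W_{a_k})$, and define
\[
h^\pm_t(z)=t+\sum_{k\ge1}2^{-k-1}z^k\,\zeta_k\big[(a_k-t)^+\pm(t-b_k)^+\big].
\]
These functions are Lipschitz in $t$ with slope at least $\frac12$. They therefore define two populations $\mu^\pm$ on $\HH$. The populations differ: almost surely, the coefficients of $z$ in $h_{-1}$ and $h_2$ have the same sign under $\mu^+$ and opposite signs under $\mu^-$.

Within either population, a single curve $h_t$ reveals $t$ and every $\zeta_k$ with $t\notin[a_k,b_k]$. By continuity of $W$, it reveals all of $W$. Thus members who share a curve are identical, and no swap changes the population.

Fix an irrational $t$, and let $\tilde W$ be obtained by negating the increments of $W$ before $t$. This is again a Brownian motion. Terms with $a_k<t<b_k$ vanish near $t$, and $\tanh$ is odd. Hence $(h^-_t,\partial_th^-_t)$ computed from $W$ equals $(h^+_t,\partial_th^+_t)$ computed from $\tilde W$. These pairs have the same law for almost every $t$, so the measures $\Phi_z$ agree. By Lemma \ref{lem:money}, the populations are equivalent. \qed

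\subsubsection*{Proof of Theorem \ref{thm:param}}

Suppose $\lambda$ contains curves. Let $\ell$ be the length of $\gamma$, so that $0<\E\ell<\infty$ by \eqref{eq:curves}. Define the probability measure
\[
\lambda_1(B)=\frac1{\E\ell}\,\E\int\one_B(\gamma)\,|d\gamma|.
\]
Then $b\lambda_1\le\lambda$ for $b=\kappa\E\ell>0$.

Reweight the law of $\gamma$ by $\ell/\E\ell$. Parametrize $\gamma$ by arc length on $[0,\ell]$, and extend it to an even, $2\ell$-periodic function. Draw $\phi$ uniformly from $[0,2\ell]$, and set $\theta_t=\gamma(\phi+\varepsilon t)$. For each $t$, $\theta_t$ has law $\lambda_1$, and $(\theta_t,\dot\theta_t)$ has the same law as $(\theta_t,-\dot\theta_t)$.

For small $\varepsilon$, assumption (a) shows that $h_t=H(t,\theta_t,\cdot)$ has slope $\partial_tH+\nabla_\theta H\cdot\dot\theta_t\ge c/2$ in $t$. It therefore defines a population $\nu_1$ on $\HH$. By symmetry, the term in $\dot\theta_t$ contributes nothing to $\Phi_z$, so $\nu_1$ is equivalent to $\mu_{\lambda_1}$. Thus $\mu_\lambda+b(\nu_1-\mu_{\lambda_1})$ is a population equivalent to $\mu_\lambda$. It is different from $\mu_\lambda$ by (b), since $\theta_t$ is not constant under $\nu_1$.

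Conversely, let $\nu\ne\mu_\lambda$ be an equivalent population on $\HH$. The curve $h_t$ passes through $(z_0,t)$, so it has the same law under both. Hence, $\nu$-almost surely, $h_t=H(t,\theta_t,\cdot)$ for all rational $t$, where $\theta_t$ is unique and has law $\lambda$. By (a) and (b), there is a constant $M$ such that, for $s<t$,
\begin{equation}\label{eq:speed}
|\theta_t-\theta_s|\le M\sum_{i=0}^r\big(h_t(z_i)-h_s(z_i)\big).
\end{equation}
Here we used the monotonicity of $h$, and $h_t(z_0)-h_s(z_0)=t-s$. As $\Theta$ is closed, $\theta$ extends to a continuous, locally rectifiable curve on $\R$. Both \eqref{eq:speed} and $h_t=H(t,\theta_t,\cdot)$ then hold at all real times.

For Borel $B\subseteq\Theta$, let $B_n=\{H(t,\theta,\cdot):|t|\le n,\ \theta\in B\}$. This is an injective continuous image of a Borel set, and so is Borel. By \eqref{eq:speed},
\[
\E_\nu\int_{-n}^n\one_B(\theta_t)\,|d\theta_t|\le M\sum_{i=0}^r\Phi_{z_i}(B_n)\le2nM(r+1)\|\partial_tH\|_\infty\,\lambda(B),
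\]
where Lemma \ref{lem:money} lets us evaluate $\Phi_{z_i}$ under $\mu_\lambda$. If $\theta$ were almost surely constant, $\nu$ would equal $\mu_\lambda$. So for some $n$, it is non-constant on $[-n,n]$ with positive probability. Conditioning on that event gives a random curve satisfying \eqref{eq:curves}. \qed

\end{document}
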